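# A Short Proof of the Primal Pathwidth SETH Equivalences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lampis showed that improving any one of ten standard dynamic programs, for problems ranging from Dominating Set to automata intersection, is equivalent to falsifying the Primal Pathwidth SETH. We give a short, self-contained proof of all these equivalences. The algorithms follow from one simulation lemma, and the lower bounds from one normal form for 3-SAT. The main simplification is to write the values of this normal form as words with a fixed digit sum. This changes the base of the exponential, and it also turns gadgets that enforce only inequalities into gadgets that enforce equalities.

Two bounds improve along the way. For List Coloring on pathwidth $p$, the exponent $p-4-\varepsilon$ becomes $p-2-\varepsilon$. The hypothesis is also equivalent to its restriction to formulas with three occurrences per variable, which answers a question of Lampis.

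## 1 Introduction

### 1.1 Background and Motivation

Why are so many dynamic programs equally hard to improve? Consider graph coloring on a path decomposition of width $\mathrm{pw}$. Storing the colors of a bag costs about $k^{\mathrm{pw}}$ for a fixed number $k$ of colors, $\mathrm{pw}^{\mathrm{pw}}$ for an arbitrary number, and $n^{\mathrm{pw}}$ for arbitrary lists. Lampis [13] proved that each of these bounds, and several others, can be beaten exactly when the following hypothesis fails.

**Hypothesis (pw-SETH).** There is no $\varepsilon>0$ such that 3-SAT, given with a path decomposition of its primal graph of width $\mathrm{pw}$, is solvable in time $(2-\varepsilon)^{\mathrm{pw}}n^{O(1)}$.

Much of the length of his proof comes from three recurring tasks: encoding a dynamic program as a formula, changing the alphabet, and keeping a value consistent along a construction. We carry out each task once, after which the individual problems need only small gadgets.

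### 1.2 Summary of results

We prove the following theorem. The problems are defined in Section 2.

**Theorem 1.** *Each statement below is equivalent to the falsity of the pw-SETH. Each asserts that, for some $\varepsilon>0$, the problem can be solved in the given time. In items 1, 2, 3 and 5, the integer $k$, $d$ or $r$ is arbitrary but fixed.*

1. *$k$-Coloring, $k\ge3$, in time $(k-\varepsilon)^{\mathrm{pw}}n^{O(1)}$.*
2. *$k$-Coloring, $k\ge3$, in time $(2^k-2-\varepsilon)^{\mathrm{lcw}}n^{O(1)}$.*
3. *$d$-Scattered Set, $d\ge2$, in time $(d-\varepsilon)^{\mathrm{pw}}n^{O(1)}$.*
4. *Set Cover with $n$ elements and $m$ sets in time $(2-\varepsilon)^{\mathrm{pw}}(n+m)^{O(1)}$.*
5. *$r$-Dominating Set, $r\ge1$, in time $(2r+1-\varepsilon)^{\mathrm{pw}}n^{O(1)}$.*
6. *Coloring in time $\mathrm{pw}^{(1-\varepsilon)\mathrm{pw}}n^{O(1)}$.*
7. *$C_4$-Hitting Set in time $(\sqrt2-\varepsilon)^{\mathrm{pw}^2}n^{O(1)}$.*
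8. *List Coloring on width $k$:*
   - *(a) in time $O(n^{(1-\varepsilon)k})$ for all large $k$;*
   - *(b) in time $O(n^{k-2-\varepsilon})$ for some $k\ge4$.*
9. *Bounded Intersection:*
   - *(a) for $k$ NFAs in time $n^{(1-\varepsilon)k}\ell^{O(1)}$, for all large $k$;*
   - *(b) for $k$ DFAs over $\{0,1\}$ in time $n^{k-\varepsilon}\ell^{O(1)}$, for some $k\ge2$.*
10. *Short $k$-Independent Set Reconfiguration:*
    - *(a) in time $n^{(1-\varepsilon)k}\ell^{O(1)}$ for all large $k$;*
    - *(b) in time $n^{k-1-\varepsilon}\ell^{O(1)}$ for some $k\ge4$.*

In items 8–10, (a) implies (b) by taking $k$ large. The version of 8(b) in [13] has exponent $k-4-\varepsilon$. It is implied by 8(a) and implies our 8(b), so it is covered too.

We also recover the results of [13] on variants of SAT and CSP (Theorem 8) and on other conjectures (Theorem 9). We do not revisit its matrix multiplication algorithm for reconfiguration, which plays no part in the equivalences.

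### 1.3 Overview of techniques

**Algorithms.** Each dynamic program is a nondeterministic algorithm with a small memory. Lemma 3 speeds up all such algorithms if the pw-SETH is false. For each problem we then only have to say what is stored.

**Normal form.** We turn a formula into a *network*: a line of gates joined by wires, with few wires crossing any point. Each gate selects a row of a table, and the two ends of each wire must agree.

**Consistency.** Most graph gadgets can check only that the value at the left end of a wire is at most the value at the right end. In [13], equality is restored by binary counters that run through the whole instance. We instead replace each wire by a bundle of constantly many wires and allow only words of one fixed sum on the bundle. Two such words that are comparable coordinatewise are equal. The loss in rate is arbitrarily small, and the condition costs nothing to enforce, because the tables contain no other words.

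**Harder problems.** The same networks handle $C_4$-Hitting Set, without the balanced version of SAT and the budget-setting gadgets of [13]. For List Coloring, we compare values one bit at a time, which replaces the two-path consistency gadget of [13].

### 1.4 Previous work

Theorem 1 is due to Lampis [13], apart from the constant in 8(b), and we know of no other proof of it. Later lower bounds, such as [4, 7, 14], start from his CSP formulations. The proof below uses no result of [13], but it borrows the following ideas.

- Lemma 3 is in substance the completeness theorem of Iwata and Yoshida [8] for the class EPNL. They also used counting to turn inequalities into equalities.
- Grouping variables to change the base comes from Lokshtanov, Marx and Saurabh [15].
- Words of fixed weight appear in Cygan et al. [3] and in the $C_4$ reduction of [13].
- Our networks are narrow instances of Grid Tiling, and their monotone relaxation resembles Grid Tiling with $\le$ [16]. Relations placed on the vertices of a graph also serve as an intermediate problem in [2].
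- The coloring gadgets follow [12, 13]; see also [9].
- The paths used for the distance problems follow [1, 10, 13].
- Storing a bit on a pair of vertices follows [17, 18].
- From [13] we also take optional vertices, bitwise comparison (used there for Coloring), the sliding windows of Sections 6.2 and 7.3, and the shape of the automata in Section 7.2.

Our contribution is to apply the fixed-sum encoding once, to a normal form with gates of constant size, and to derive the shorter reductions that this allows.

Recent preprints report refutations of the ETH and of the SETH for bounded clause length. As noted in [6, 11], these do not refute the SETH for unbounded clauses, which implies the pw-SETH. Theorem 1 is an unconditional equivalence and does not depend on these reports.

### 1.5 Discussion and Directions for Further Work

By Corollary 7, a new lower bound needs only a gate gadget of arbitrary constant size and a wire that enforces an inequality. This may shorten other proofs in the area. For List Coloring, the best exponent under the pw-SETH now lies between $\mathrm{pw}-2$ and $\mathrm{pw}+1$, and we leave its exact value open.

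## 2 Preliminaries

Logarithms are binary. Decompositions are part of the input, and $\mathrm{pw}$ and $\mathrm{lcw}$ denote their widths. A linear clique-width expression builds a labeled graph by introducing a vertex, renaming a label, or joining all vertices of one label to all vertices of another. Its width is the number of labels.

A 3-CNF formula has at most three literals per clause. Throughout, $\varphi$ is a 3-CNF formula given with a primal path decomposition of width $p$. We assume that $\varepsilon$ is small whenever this is convenient.

**Problems.** A *$d$-scattered set* has pairwise distances at least $d$. An *$r$-dominating set* is within distance $r$ of every vertex. A *$C_4$-hitting set* meets every cycle of length four. These problems and Set Cover come with a target size. The width of a Set Cover instance refers to its incidence graph. In List Coloring, colors have $O(\log n)$ bits, and we may cut every list down to $n$ colors.

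*Bounded Intersection* asks whether $k$ automata with $n$ states each, over a fixed alphabet, accept a common word of length at most $\ell$. *Short $k$-Independent Set Reconfiguration* asks whether one given independent set of size $k$ can be turned into another by at most $\ell$ exchanges of a single vertex, staying independent throughout. Exponents of $\ell$ do not depend on $k$.

**Slots.** We read a path decomposition of width $p$ from left to right, *introducing* and *forgetting* vertices one at a time. At most $p+1$ vertices are *present* at once, so each can occupy a private *slot* in $[p+1]$ while it is present. All vertices of a clique are present when the last of them is introduced.

**Lemma 2.** *Let $H$ have a path decomposition with bags of size at most $t$. Add to $H$ disjoint sets of at most $s$ new vertices each, called gadgets. Suppose that no edge joins two gadgets, and that the neighbors in $H$ of each gadget lie in one bag. Then the new graph has a path decomposition with bags of size at most $t+s$.*

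*Proof.* For each gadget, insert after its bag a copy of that bag with the gadget added. ∎

## 3 Robustness

We give one tool for each direction of Theorem 1 and then apply both to variants of SAT.

### 3.1 Nondeterministic Machines

A *machine* has $w$ cells holding values in $[B]$, where $B\ge2$, and states $1,\dots,Q$. Each state $q$ is tied to one cell and has a list of transitions $(a,a',q')$ with $q'>q$. If that cell holds $a$, the machine may write $a'$ into it and enter state $q'$. The machine starts in state 1 with all cells holding 1. It accepts if some run reaches state $Q$.

**Lemma 3.** *If the pw-SETH is false, there are constants $\delta>0$ and $c$ such that acceptance can be decided in time $B^{(1-\delta)w}(wBQ)^c$.*

*Proof.* Suppose 3-SAT is solvable in time $2^{(1-2\delta)\mathrm{pw}}n^{O(1)}$, and let $\lambda=\lceil1/\delta\rceil$. Split the cells into blocks of at most $\lambda$ cells, and write each block with $\lceil\lambda\log B\rceil$ bits. This uses at most $(1+\delta)w\log B+O(\log B)$ bits.

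Start with Boolean variables for all blocks and for the state, fixed to their initial values. For $q=1,\dots,Q-1$, create fresh variables for the state and for the block that contains the cell of $q$. Impose the following constraint: if the old state is $q$, the new values arise by a transition, and otherwise they equal the old values. Finally require the last state to be $Q$. States increase along a run, so these constraints are satisfiable exactly when the machine accepts.

Let bag $q$ contain the newest copies of the state and of all blocks before stage $q$, together with the fresh variables of stage $q$. Each constraint lies in one bag and has $O(\log(BQ))$ variables, so it is a CNF with $(BQ)^{O(1)}$ clauses. Split each long clause into 3-clauses using private variables, which form a gadget for Lemma 2. The resulting width is at most $(1+\delta)w\log B+O(\log(BQ))$, and $(1-2\delta)(1+\delta)\le1-\delta$. ∎

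We apply the lemma to nondeterministic polynomial-time algorithms on inputs of length $N$. They use $w$ cells and $O(\log N)$ further bits, and they may read the input and tables precomputed in polynomial time. Such an algorithm is a machine with $Q=N^{O(1)}$, whose state consists of a clock and the further bits. In particular, counting the size of a solution needs no cells.

### 3.2 Networks over Larger Alphabets

We first split the memory needed to check $\varphi$ into $R$ registers of $b$ bits.

**Lemma 4.** *Let $R\ge1$ and $b\ge2$ satisfy $Rb\ge p+1$. There are $m=O(|\varphi|)$ and partial functions $f_{j,i,c}\colon\{0,1\}^b\to\{0,1\}^b$, for $j\in[m]$, $i\in[R]$ and $c\in[3]$, with the following property. The formula $\varphi$ is satisfiable if and only if there are $c_1,\dots,c_m$ such that*
$$f_{m,i,c_m}\circ\dots\circ f_{1,i,c_1}(0^b)\quad\text{is defined for every } i\in[R].$$
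*The functions can be evaluated in polynomial time.*

*Proof.* Take a memory of $Rb$ bits, initially zero, and give each slot its own bit. We list steps, each offering three choices.

- When a variable is introduced, add a step that writes into its slot. Choice 1 writes 0, and the other choices write 1.
- When the last variable of a clause has been introduced, add a step that tests the clause. Choice $c$ reads the $c$-th literal from its slot and fails if it is false. Short clauses repeat a literal.

A slot keeps the value of its variable while that variable is present. So $\varphi$ is satisfiable exactly when some sequence of choices never fails. Cut the memory into $R$ registers. Each choice touches a single bit and therefore acts on each register separately. Let $f_{j,i,c}$ be the action of choice $c$ of step $j$ on register $i$, undefined where the test fails. ∎

A *network* over an alphabet $A$ has *gates* $1,\dots,L$ and *wires*. Each wire $e$ joins two gates $e^-<e^+$, and parallel wires are allowed. Each gate has a nonempty *table* of *rows*, and a row $\rho$ gives a value $\rho(e)\in A$ to every wire $e$ at that gate.

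A *selection* picks one row at each gate. It gives each wire a *left value*, from $e^-$, and a *right value*, from $e^+$. It is a *solution* if these two values agree on every wire.

The *width* of the network is the maximum over $g$ of the number of wires with $e^-\le g<e^+$. Its *span* is the maximum of $e^+-e^-$. Its *degree* is the largest number of wires at a gate.

**Lemma 5.** *With $R$ and $b$ as above, we can build in time $2^b(|\varphi|Rb)^{O(1)}$ a network over $\{0,1\}^b$ that has a solution if and only if $\varphi$ is satisfiable. It has $O(R|\varphi|)$ gates, at most $3\cdot2^b$ rows per table, degree at most $4$, span at most $R$, and width at most $R+1$.*

*Proof.* The gates are the pairs $(j,i)\in[m]\times[R]$ in lexicographic order. The rows of $(j,i)$ are the pairs $(u,c)$ for which $f_{j,i,c}(u)$ is defined, with $u=0^b$ if $j=1$. No table is empty, since the first step is a write and every test is passed by some $u$.

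There are two kinds of wires:

- A wire from $(j,i)$ to $(j,i+1)$. Both ends give it their choice $c$, written with $b$ bits.
- A wire from $(j,i)$ to $(j+1,i)$. The left end gives it $f_{j,i,c}(u)$, and the right end gives it its own $u$.

Solutions correspond to the successful sequences of Lemma 4. Any cut is crossed by at most one wire of the first kind, and by at most one wire of the second kind for each $i$. ∎

### 3.3 Monotone Selections

Fix a *height function* $h\colon A\to\mathbb N$. A selection is *monotone* if on every wire the left value $a$ and the right value $a'$ satisfy $a=a'$ or $h(a)<h(a')$. A network is *rigid* if every monotone selection is a solution. When $A$ is a set of integers, we take $h(a)=a$ unless stated otherwise, so that monotone means $a\le a'$.

**Lemma 6.** *Fix an alphabet $A$ of size $B\ge2$, a height function, and $\eta>0$. In polynomial time we can turn $\varphi$ into a rigid network over $A$ that has a solution if and only if $\varphi$ is satisfiable. Its degree and table sizes are $O(1)$, and its width $w$ satisfies $w\log B\le(1+\eta)p+O(1)$.*

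*Proof.* Let $H=\max h$. The total height of a word in $A^\lambda$ takes at most $\lambda H+1$ values. Hence at least $2^b$ words have the same total height, where
$$b=\left\lfloor\log\frac{B^\lambda}{\lambda H+1}\right\rfloor .$$
Since $b/\lambda\to\log B$, we can fix a constant $\lambda$ with $b\ge2$ and $\lambda\log B\le(1+\eta)b$. Encode $\{0,1\}^b$ injectively by such words.

Apply Lemma 5 with $R=\lceil(p+1)/b\rceil$. Replace each wire by $\lambda$ parallel wires, and each value in a table by its codeword. This preserves solutions. The width is $w\le\lambda(R+1)\le\lambda(p/b+3)$, which gives the stated bound.

In a monotone selection, each letter of the left codeword of a bundle is at most as high as the matching letter of the right codeword. The totals are equal, so matching letters have equal height. By monotonicity they are equal. ∎

**Corollary 7.** *Fix an alphabet of size $B\ge2$ and a height function. Suppose that rigid networks of width $w$, with any constant bounds on degree and table size, reduce in polynomial time to instances of a problem $\Pi$ with parameter $w+O(1)$. If $\Pi$ is solvable in time $(B-\varepsilon)^{\text{parameter}}$ times a polynomial, then the pw-SETH is false.*

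*Proof.* Write $B-\varepsilon=B^{1-\gamma}$ and use Lemma 6 with $\eta=\gamma$. This decides $\varphi$ in time $2^{(1-\gamma^2)p}|\varphi|^{O(1)}$. ∎

One layout gives most of our width bounds. The *skeleton* of a network has a vertex $v_e$ for each wire, and a bag $\{v_e: e^-\le g\le e^+\}$ for each gate $g$. For degree $\Delta$, these bags have size at most $w+\Delta$. So by Lemma 2:

> **(∗)** If $\Delta=O(1)$ and each gate receives a gadget of constant size, attached only to the vertices $v_e$ of its own wires, then the resulting graph has pathwidth at most $w+O(1)$.

### 3.4 Robustness for SAT and CSP

The following theorem is not needed for Theorem 1, but it is a first use of both tools.

**Theorem 8.** *For each problem below, an algorithm with parameter dependence $(B-\varepsilon)^{\mathrm{pw}}$ exists for some $\varepsilon>0$ if and only if the pw-SETH is false. In (i)–(iii), $B=2$.*

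- *(i) 3-SAT with at most 3 occurrences per variable, by primal pathwidth.*
- *(ii) Max-2-SAT with at most 12 occurrences per variable, by primal pathwidth.*
- *(iii) Deciding whether an arbitrary CNF has an assignment with at least $t_1$ satisfied clauses and at least $t_2$ true variables, by incidence pathwidth.*
- *(iv) CSP with a fixed alphabet size $B\ge3$ and any fixed arity at least 2, with or without a weight target for a fixed weight function on the alphabet, by primal pathwidth.*

*Proof.* By Lemma 2, a primal decomposition yields an incidence decomposition whose width is larger by at most one. So (iii) generalizes (i) and (ii).

*Algorithms.* For (iii), the cell of a variable's slot holds its guessed value. The cell of a clause's slot records whether the clause has been satisfied so far. Two counters hold the totals. For (iv), store the guessed values and check each constraint when its last variable is introduced. Apply Lemma 3.

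*Reductions.* Take a rigid network over $\{0,1\}$. For a gate $g$, create a variable $x_{g,e}$ for each of its wires. Add a 3-CNF of constant size, with private auxiliary variables, stating that these values come from a row. For each wire add the clauses $x_{e^-,e}\to v_e$ and $v_e\to x_{e^+,e}$. The formula is satisfiable exactly when a monotone selection exists.

Each $v_e$ occurs twice, and every other variable is confined to one gadget. As in Tovey's reduction [19], replace the occurrences of each such variable by distinct copies tied together by a cycle of implications. Now no variable occurs more than three times. Gadgets still have constant size, so (∗) and Corollary 7 give (i).

For (ii), apply the reduction of [5] inside each gadget. It replaces a clause with three literals by ten clauses of length at most two, using one fresh variable. Each of the four variables occurs four times in them. The best value of the fresh variable satisfies seven of the ten if the original clause is true, and six otherwise. Shorter clauses are kept.

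Finally, (iv) contains $B$-Coloring, which is treated in Lemma 12. ∎

Every SAT variant considered in [13] lies between (iii) and one of (i) and (ii).

## 4 Evidence

The relations with other conjectures also follow from Lemma 3.

**Theorem 9.** *If the pw-SETH is false, then for some $\varepsilon>0$ the following hold.*

- *(i) For all large $k$, given $k$ lists of $n$ vectors in $\{0,1\}^d$, we can maximize the number of zeros in the coordinatewise product of one vector from each list in time $n^{(1-\varepsilon)k}d^{O(1)}$.*
- *(ii) Subset Sum with $n$ items and target $t$ is solvable in time $t^{1-\varepsilon}n^{O(1)}$.*
- *(iii) SAT with $n$ variables and Set Cover with $n$ elements are solvable in time $(2-\varepsilon)^n$ times a polynomial.*

*Proof.* For (i), guess the $k$ indices into $k$ cells with $n$ values each, and compare the number of zeros with a threshold. For (ii), keep the running sum in $\lceil\log(t+1)\rceil$ binary cells, add the guessed items with the carry held in the state, and reject on overflow. For (iii), use one binary cell per variable or element. Apply Lemma 3. The factors $(kn)^{O(1)}$ in (i) and $(\log t)^{O(1)}$ in (ii) are absorbed by taking $\varepsilon=\delta/2$. ∎

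## 5 Single-exponential FPT problems

From here on, each equivalence has two parts. The *algorithm* assumes that the pw-SETH is false and describes a machine for Lemma 3. In this section it has one cell per slot or label, so Lemma 3 gives the required time with $B-\varepsilon=B^{1-\delta}$. The *reduction* proves the converse, in this section by verifying the hypothesis of Corollary 7.

### 5.1 Coloring

We may give vertices lists contained in $[k]$. To simulate the lists, add one $k$-clique, place it in every bag, and join each vertex to the clique vertices whose colors it may not use.

**Lemma 10.** *Let $k\ge3$ and $(c_1,\dots,c_s)\in[k]^s$. There is a gadget with $O(s)$ vertices, attached to vertices $v_1,\dots,v_s$, to which a coloring of $v_1,\dots,v_s$ extends if and only if it differs from $(c_1,\dots,c_s)$.*

*Proof.* We first forbid the single combination in which a vertex $v$ has color $c$ and a vertex $z$ has color 3. Join $v$ to $z$ by a path whose inner vertices have the ordered lists
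$$(3,1),(1,2),(2,3)\ \text{ if } c=3,\qquad (c,x),(x,3)\ \text{ if } c\ne3,$$
where $x\in\{1,2\}\setminus\{c\}$. If $v$ has color $c$, each inner vertex is forced to its second color, so $z$ cannot have color 3.

Every other combination extends. If $v$ does not have color $c$, give each inner vertex but the last its first color, and give the last a color different from that of $z$. If $z$ does not have color 3, give each inner vertex but the first its second color, and give the first a color different from that of $v$.

Now take a cycle of length $2s+1$ in which $s$ vertices $z_1,\dots,z_s$ have the list $\{1,2,3\}$ and the others have the list $\{1,2\}$. Some $z_i$ must get color 3, and any one of them can be the only vertex that does. Join each $v_i$ to $z_i$ by the path for $c_i$. ∎

We can therefore *impose* any relation on $s$ vertices by forbidding each tuple outside it.

**Lemma 11.** *Let $k\ge3$. A network over $[k]$ with width $w$ and constant degree can be turned, in time polynomial in its size and in $k$, into a graph of pathwidth at most $w+k+O(1)$ that is $k$-colorable if and only if the network has a solution.*

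*Proof.* Take the skeleton. At each gate, impose that the colors of the vertices $v_e$ of its wires come from a row. This takes $k^{O(1)}$ gadgets per gate, each of constant size. Apply Lemma 2 and add the clique. ∎

**Lemma 12.** *Item 1 of Theorem 1 holds if and only if the pw-SETH is false.*

*Proof. Algorithm.* When a vertex is introduced, guess its color, store it, and compare it with the colors of the present neighbors.

*Reduction.* This is Lemma 11 with $k$ fixed. ∎

**Lemma 13.** *Item 2 holds if and only if the pw-SETH is false.*

*Proof. Algorithm.* At a given point of the expression, call a label *live* if it is nonempty and its vertices take part in a later join with a nonempty label. This depends only on the expression. The vertices of a live label have a common neighbor, so in a proper coloring their colors form a nonempty proper subset of $[k]$.

Guess the color of each new vertex, and store this subset for every live label. Reject if a stored set would become $[k]$. At a join of two nonempty labels, check that their sets are disjoint. The sets can be maintained because a nonempty label that merges into a live label is itself live.

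*Reduction.* Let $A$ consist of the $2^k-2$ nonempty proper subsets of $[k]$, with $h(S)=|S|$. For each wire $e$, create sets $X_e$ and $Y_e$ of $k$ vertices each, and join them completely. The set $X_e$ belongs to gate $e^-$, and $Y_e$ belongs to gate $e^+$.

At each gate, impose that for some row $\rho$, each of the gate's sets $X_e$ uses exactly the colors $\rho(e)$, and each of its sets $Y_e$ uses exactly the colors $[k]\setminus\rho(e)$. The edges between $X_e$ and $Y_e$ are properly colored exactly when the left value of $e$ is a subset of its right value. So a proper coloring gives a monotone selection, and a solution gives a proper coloring.

To build the graph, introduce the clique with $k$ private labels and then process the gates in order. Between gates, each $X_e$ whose wire crosses the cut has one label, and all finished vertices share another. A gate has $O(1)$ vertices, including its gadgets. Introduce them with private labels, add their edges to each other and to the clique, join each of its sets $Y_e$ to the label of $X_e$, and rename. This uses $w+O(1)$ labels. ∎

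### 5.2 Independent Set and Scattered Set

The following terms are used here and in Sections 5.4 and 6.2. Let $A=\{0,\dots,B-1\}$. Create a vertex for each row. For each end of each wire, create a *port* of $B$ vertices numbered by $A$. The tables and the ports are the *groups*, and their vertices are the *main* vertices.

A choice of one vertex per group is *faithful* if the vertex chosen in each port is numbered by the value that the chosen row of its gate gives to its wire. Faithful choices correspond to selections.

For the two distance problems, the ports of a wire $e$ form a *wire path* on $2B$ vertices: first the left port and then the right port, each in increasing order. Left vertex $a$ and right vertex $a'$ are at distance $B+a'-a$ along this path. The last vertex of the left port serves as $v_e$. Every other vertex of a table or port belongs to the gadget of its gate, so (∗) applies.

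**Lemma 14.** *Item 3 holds if and only if the pw-SETH is false.*

*Proof. Algorithm.* Precompute all distances. Let $S$ be the set selected so far. For each present vertex $v$, store $\sigma(v)=\min(d-1,\operatorname{dist}(v,S))$. When $u$ is introduced, every path from $u$ to $S$ meets a present vertex $v\ne u$. Since $\operatorname{dist}(u,v)\ge1$,
$$\min\bigl(d,\operatorname{dist}(u,S)\bigr)=\min\Bigl(d,\ \min_{v\neq u}\bigl(\operatorname{dist}(u,v)+\sigma(v)\bigr)\Bigr).$$
If this value is $d$, the machine may select $u$ and update the cells from the distance table. If it does not select $u$, the same value determines $\sigma(u)$.

*Reduction.* Let $B=d$. To *link* two vertices is to join them by a new path of length $d-1$. Link any two rows of the same table. For each row $\rho$ and each wire $e$ at its gate, link $\rho$ to all vertices of the gate's port for $e$ except number $\rho(e)$.

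A path of length less than $d$ between main vertices is either a single link or a part of a wire path. Hence a choice of one main vertex per group is $d$-scattered exactly when it is faithful and $d+a'-a\ge d$ on every wire. The latter condition says that the selection is monotone.

It remains to deal with the inner vertices of links. Attach to each of them a pendant path of length $d-1$, and count the vertex together with its path as an extra group. The groups now partition the graph, and each contains at most one vertex of any $d$-scattered set. Let the target be the number of groups.

A set meeting the target has one vertex in every group, so it yields a monotone selection. Conversely, a solution of the network gives a scattered choice of main vertices. We can add the far ends of all pendant paths, because each is at distance at least $d$ from everything outside its group. ∎

### 5.3 Set Cover

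**Lemma 15.** *Item 4 holds if and only if the pw-SETH is false.*

*Proof. Algorithm.* For a present set, store whether it was chosen. For a present element, store whether it has been covered so far. Reject if an uncovered element is forgotten.

*Reduction.* Let $A=\{0,1\}$. The elements are the gates and the wires, and there is one set for each row. The set of a row $\rho$ of gate $g$ contains:

- the gate $g$;
- the wires with $e^-=g$ and $\rho(e)=0$;
- the wires with $e^+=g$ and $\rho(e)=1$.

Covering the $L$ gates with $L$ sets means making a selection. A wire stays uncovered exactly when its left value is 1 and its right value is 0. So the covers of size $L$ are the monotone selections. The wire elements form the skeleton, and (∗) applies. ∎

### 5.4 Dominating Set

**Lemma 16.** *Item 5 holds if and only if the pw-SETH is false.*

*Proof. Algorithm.* Guess a level in $\{0,\dots,r\}$ for each vertex, and require every vertex of positive level to have a neighbor of smaller level. The possible sets of level-0 vertices are exactly the $r$-dominating sets. Store the level of each present vertex and, if it is positive, whether such a neighbor has been seen. This takes $2r+1$ values.

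*Reduction.* Let $B=2r+1$ and $h(a)=2r-a$, so that monotone means $a'\le a$. Use the groups and wire paths of Section 5.2. A *link* is now a new path of length $r$. A *guard* for a set $U$ of main vertices is a new vertex linked to every vertex of $U$.

- Give each group two guards.
- For each port, say for wire $e$ at gate $g$, and each $a\in A$, add a guard for the set consisting of port vertex $a$ and all rows $\rho$ of $g$ with $\rho(e)\ne a$.

Call this graph $G$. Its *targets* are the guards and the $2r$ middle vertices of each wire path. Let $\kappa$ be the number of groups. We claim that $\kappa$ vertices can dominate the targets exactly when a monotone selection exists.

The ball of radius $r$ around a guard for $U$ consists of the guard and its links, including $U$. The two balls of a group therefore intersect exactly in that group, and the balls of different groups are disjoint. So $\kappa$ vertices dominate these guards exactly when they are main vertices, one per group. Such a choice dominates the other guards exactly when it is faithful.

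A path between main vertices that leaves the wire paths has length at least $2r$, so middle vertices must be dominated along their own wire path. Number its positions $0,\dots,4r+1$. The middle positions are $r+1,\dots,3r$, and the chosen positions are $a$ and $2r+1+a'$. The undominated middle positions are those from $a+r+1$ to $a'+r$. There are none exactly when $a'\le a$, which proves the claim.

To dominate the non-targets, add a vertex $z$ with a pendant path of length $r$, and link $z$ to every non-target of $G$. Then $z$ dominates everything except the targets. So if $\kappa$ vertices dominate the targets of $G$, then $\kappa+1$ vertices dominate the new graph.

Conversely, any dominating set contains $z$ or another vertex of the pendant path, and these dominate no target. Discard them, and move each chosen inner vertex of a link at $z$ to the end of that link in $G$. A path of length at most $r$ to a target avoids $z$, so the targets remain dominated in $G$.

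For the width, put $z$ in every bag. The pendant path forms a gadget of its own, and each new link joins the gadget that contains its other end. Then (∗) applies. ∎

## 6 Super-exponential FPT problems

The same networks serve here. For Coloring we let the alphabet grow, and for 4-cycles we store wires on pairs of vertices.

### 6.1 Coloring

**Lemma 17.** *Item 6 holds if and only if the pw-SETH is false.*

*Proof. Algorithm.* If more than $\mathrm{pw}$ colors are allowed, the slots give a coloring. Otherwise the machine of Lemma 12 has $\mathrm{pw}+1$ cells with at most $\mathrm{pw}$ values each. Lemma 3 gives time $\mathrm{pw}^{(1-\delta)\mathrm{pw}}n^{O(1)}$.

*Reduction.* We may assume that $p$ is large, since 3-SAT is polynomial for bounded $p$. Use Lemma 5 with $b=\lfloor\log p-2\log\log p\rfloor$ and $R=\lceil(p+1)/b\rceil$. Then use Lemma 11 with $k=2^b\le p/\log^2p$ colors. In polynomial time we obtain a graph of width
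$$p'\le R+k+O(1)=(1+o(1))\,p/\log p .$$
For large $p$ we have $(p')^{(1-\varepsilon)p'}\le2^{(1-\varepsilon/2)p}$. ∎

### 6.2 Hitting 4-cycles

**Lemma 18.** *Item 7 holds if and only if the pw-SETH is false.*

*Proof. Algorithm.* For each slot, store whether its vertex is kept or deleted. For each pair of slots, store whether the two vertices have a common neighbor that was kept and has been forgotten. The pair bits of a slot are cleared when a vertex enters it, and pair bits are set when a kept vertex is forgotten.

When the last vertex of a surviving 4-cycle is introduced, its two neighbors on the cycle are present. The fourth vertex is either present or recorded in their pair bit. So the machine can detect the cycle and reject. It has $\mathrm{pw}^2/2+O(\mathrm{pw})$ binary cells, and Lemma 3 gives the claim.

*Reduction.* Write $\sqrt2-\varepsilon=2^{(1-\gamma)/2}$. Take the rigid network over $\{0,1\}$ from Lemma 6 with $\eta=\gamma$. Let $w$ be its width and $\Delta$ its degree, and let $q$ be the least integer with $\binom q2\ge w+\Delta$.

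*Routing.* Each gate lies in at most $w+\Delta$ of the intervals $[e^-,e^+]$. We can therefore greedily give each wire an *address*, a 2-element subset of $\mathbb Z_q$, so that wires with intersecting intervals have different addresses.

Create vertices $s_1,\dots,s_{(L+1)q}$, and let $W_t=\{s_t,\dots,s_{t+q-1}\}$. Gate $g$ is placed at time $gq$. At each time $t\in[qe^-,qe^+]$, wire $e$ *occupies* the two vertices of $W_t$ whose indices modulo $q$ form its address.

Whenever this pair changes from time $t$ to time $t+1$, cut the wire and insert a *repeater*. This is a gate with two rows: one gives 0 to both sides, and the other gives 1 to both sides. Call the resulting wires *segments*. Each segment occupies a single pair.

Different segments occupy different pairs. On one wire, this holds because the times $t$ at which $W_t$ contains a given pair form an interval. Wires with different addresses never share a pair. The times of two wires with the same address are at least $q$ apart, so their sets $W_t$ are disjoint.

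*Construction.* Create tables and ports, without wire paths, for all gates, repeaters and segments. To *bond* two vertices is to give them two new common neighbors. Bond any two vertices of the same group. For each row $\rho$ and each segment $e$ at its gate, bond $\rho$ to vertex $1-\rho(e)$ of the gate's port for $e$.

For each segment, make vertex 1 of its left port and vertex 0 of its right port adjacent to both vertices of its pair. The budget is the number of main vertices minus the number of groups.

*Correctness.* Take a hitting set within the budget. The new vertices of a bond have degree two, so each can be exchanged for a neighbor, and we may assume that the set contains none of them. It then contains an end of every bond, and hence all but at most one vertex of each group. This exhausts the budget. So every $s_t$ survives, and the surviving main vertices form a faithful choice.

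No segment has left value 1 and right value 0, since these port vertices would form a 4-cycle with its pair. Repeaters preserve values, so the selection is monotone on the original wires. By rigidity it is a solution.

Conversely, extend a solution to the repeaters, and delete all main vertices outside its faithful choice. The new vertices of bonds now have degree at most one. Apart from them, all remaining edges join the vertices $s_t$ to port vertices of degree two, with at most one such port vertex per segment. These port vertices have distinct pairs of neighbors, so no 4-cycle remains.

*Width.* Each gate or repeater forms a gadget of constant size whose neighbors lie in one of the bags $W_t\cup W_{t+1}$. By Lemma 2, the width is $p'=q+O(1)$. Hence $(p')^2/2\le(1+\gamma)p+O(\sqrt p)$, and we decide $\varphi$ in time $2^{(1-\gamma^2)p+O(\sqrt p)}|\varphi|^{O(1)}$. ∎

## 7 XNLP-complete problems

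For each of items 8–10, we show that a false pw-SETH gives (a), and that (b) falsifies the pw-SETH. The arithmetic is the same in all three cases.

Each algorithm uses at most $k+1$ cells with $n$ values. Lemma 3 gives time $n^{(1-\delta)(k+1)}(kn\ell)^{c'}$, where $c'$ is independent of $k$ and $\ell=1$ for List Coloring. For large $k$ and $n\ge2$, this is at most $n^{(1-\delta/2)k}\ell^{c'}$.

In each reduction, the assumed exponent of $n$ is $R-\varepsilon$ for a constant $R$. We use Lemma 4 or Lemma 5 with this $R$ and with $b=\max(2,\lceil(p+1)/R\rceil)$. In time $2^{2p/3}|\varphi|^{O(1)}$ we build an instance with $n\le2^{p/R}|\varphi|^{O(1)}$ and $\ell\le|\varphi|^{O(1)}$. The assumed algorithm decides it in time $2^{(1-\varepsilon/R)p}|\varphi|^{O(1)}$, so the pw-SETH is false.

### 7.1 List Coloring Parameterized by Pathwidth

**Lemma 19.** *If the pw-SETH is false, then 8(a) holds. If 8(b) holds, the pw-SETH is false.*

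*Proof. Algorithm.* Use the machine of Lemma 12, storing the position of each color in its list.

*Reduction.* Let $R=k-2\ge2$, and take the network of Lemma 5. Use all rows as distinct colors, together with two further colors 0 and 1. Create:

- for each gate $g$, a vertex $x_g$ whose list is the table of $g$;
- for each wire $e$ and each $i\in[b]$, a vertex $z_{e,i}$ with list $\{0,1\}$;
- for each such $e$ and $i$, each end $g$ of $e$, and each row $\rho$ of $g$, a *helper* adjacent to $x_g$ and $z_{e,i}$, with list $\{\rho,\ 1-\rho(e)_i\}$.

A helper can be colored unless $x_g$ has color $\rho$ and $z_{e,i}$ has color $1-\rho(e)_i$. So the helpers force $z_{e,i}$ to equal bit $i$ of both values of $e$, and they force nothing else. Thus the graph is colorable exactly when the network has a solution. It can be built in time $2^b|\varphi|^{O(1)}$.

Start with bags of $R+1$ consecutive vertices $x_g$. Since the span is at most $R$, both ends of each wire share a bag. For each $z_{e,i}$, insert a copy of such a bag with $z_{e,i}$ added. Then add the helpers by Lemma 2. Bags have size at most $R+3$, so the width is at most $k$. ∎

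### 7.2 DFA and NFA intersection

**Lemma 20.** *If the pw-SETH is false, then 9(a) holds. If 9(b) holds, the pw-SETH is false.*

*Proof. Algorithm.* Store the current states of the automata. Guess the word one letter at a time, and guess a transition of each automaton on that letter.

*Reduction.* Let $R=k\ge2$ and use Lemma 4. Automaton $i$ has a state $(j,u)$ for each $0\le j\le m$ and $u\in\{0,1\}^b$, and it starts at $(0,0^b)$. On letter $c\in[3]$ it moves from $(j-1,u)$ to $(j,f_{j,i,c}(u))$. All missing transitions lead to a dead state, and the states $(m,u)$ are accepting.

The words accepted by all automata are the successful sequences of Lemma 4. Writing each letter with two bits at most triples the number of states and gives the alphabet $\{0,1\}$. Set $\ell=2m$. The construction takes time $2^b|\varphi|^{O(1)}$. ∎

### 7.3 Independent Set Reconfiguration

**Lemma 21.** *If the pw-SETH is false, then 10(a) holds. If 10(b) holds, the pw-SETH is false.*

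*Proof. Algorithm.* Store the $k$ vertices of the current set. Guess at most $\ell$ exchanges, checking each new vertex against the other cells, and compare the final set with the target.

*Reduction.* Let $R=k-1\ge3$, and take the network of Lemma 5. At each end add $k$ dummy gates, each with one row and no wires. Let $L$ be the new number of gates.

The vertices of the graph are the rows. Two rows are *non-adjacent* exactly when they belong to distinct gates at distance at most $R$ and agree on every wire between these gates. The initial and final sets consist of the first $k$ and the last $k$ dummy rows, and $\ell=L-k$. The construction takes time $2^{2b}|\varphi|^{O(1)}\le2^{2p/3}|\varphi|^{O(1)}$.

Every independent set of size $k$ consists of one row from each of $k$ consecutive gates, which we call its *window*. Given a solution, we slide the window along its rows in $\ell$ exchanges.

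Conversely, an exchange keeps $k-1$ rows, so it shifts the window by at most one gate. To arrive within $\ell$ exchanges, each exchange must advance the window by dropping the row of its first gate. Hence exactly one row of each gate is ever used. The span is at most $R$, so the two ends of every wire lie in a common window, and their rows agree. These rows form a solution. ∎

Lemmas 12–21 together prove Theorem 1.
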